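\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}

\newcommand{\e}{\varepsilon}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\df}{\operatorname{def}}

\title{A Linear Number of Small Scalarizations for Multi-Objective Integer
Optimization, and Matching Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exact algorithms for multi-objective integer optimization find the $N$
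nondominated images by solving single-objective scalarization problems. For
$k\ge4$ objectives, the known guarantees allow either order $N^m$ problems,
where $m=\lfloor k/2\rfloor$, or problems that grow to size $N$. We determine
the optimal trade-off: with problems of size $s$, it is necessary and
sufficient to solve $\Theta(N+(N/s)^m)$ of them. In particular, for every fixed
$k$, a linear number of problems suffices, each with $O(N^{1-1/m})$ additional
constraints and $O(\log N)$ additional binary variables. Both bounds are
optimal. We also determine the price of parallelization without communication:
if independent tasks store $s\le N$ images each, the optimal number of problems
is $\Theta(N^m/s^{m-1})$. Our algorithms are randomized and always exact. The
lower bounds hold for all randomized algorithms that access the feasible set
through a solver, whichever scalarization they use.
\end{abstract}

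\section{Introduction}

An integer program with several objectives rarely has one best solution.
Solving it means computing all of its nondominated images. The most successful
exact algorithms delegate this search to a single-objective solver: they choose
a \emph{scalarization problem}, call the solver, and use the answer to choose
the next problem. The basic question about these algorithms is how many calls
they need in terms of the number $N$ of nondominated images.

For two and three objectives, $O(N)$ calls suffice, each with a constant number
of additional constraints. For $k\ge4$ objectives there are two kinds of
guarantees. One can exclude every known image by a disjunctive constraint. This
takes $N+1$ calls, but the problems grow to size $N$. Or one can keep the
problems at constant size and make $O(N^{\lfloor k/2\rfloor})$ calls.

Prinz, Nemesch and Ruzika~\cite{PNR} recently attained the second bound with
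their Parallel Enumeration Algorithm (PEA), whose tasks run independently of
each other. Their experiments also show how quickly the number of calls
outgrows $N$. On knapsack instances with ten objectives and ten items, PEA
solves on average more than $31{,}000$ problems to find $41$ images.

This raises three questions. Can a better scalarization make the number of
calls linear? If the problems have to grow for this, by how much? And what is
lost when tasks do not communicate? We answer all three, up to constant factors,
for every fixed number of objectives.

\subsection{Literature}

Disjunctive methods go back to Klein and Hannan~\cite{KH} and Sylva and
Crema~\cite{SC}; see also Bekta\c{s}~\cite{Bektas}.

For problems of constant size, Laumanns et al.~\cite{LTZ} proved the bound
$O(N^{k-1})$, and D\"achert and Klamroth~\cite{DK} proved a linear bound for
$k=3$. Klamroth et al.~\cite{KLV} obtained $O(N^{\lfloor k/2\rfloor})$ by
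describing the search region with local upper bounds. This remains the
guarantee of later algorithms~\cite{TV,DFK,PNR}, and it also governs recent
work on Pareto sums~\cite{GMT}. The number of local upper bounds can be this
large~\cite{KRSV}. That limits algorithms which examine the local upper bounds
one by one, but it does not exclude better scalarizations.

The closest earlier work in spirit is by Boland et al.~\cite{BCS16,BCS17}, who
combine a decomposition with a limited number of disjunctive constraints. We
know of no algorithm for $k\ge4$ that guarantees a linear number of problems of
sublinear size. Merging $s$ zones into one problem, for example, only gives the
bound $O(N+N^{\lfloor k/2\rfloor}/s)$.

We borrow several tools. Covering a region by cells that meet few objects is
the idea of random sampling and shallow cuttings in computational
geometry~\cite{CS,CF,Mat}. There, the objects are given in advance, whereas
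here they have to be discovered. Our lower bounds use a random version of the
staircase instances of~\cite{KRSV}, an encoding argument in the style of
Yao~\cite{Yao}, the division of a computation into blocks as in Borodin and
Cook~\cite{BC}, and the parity argument of Lubin et al.~\cite{LVZ}.

\subsection{Our Contribution}

Fix $k\ge4$ and let $m=\lfloor k/2\rfloor$. We measure the size of a problem,
and the memory of a task, in words, where one word holds one objective value.
We prove the following results on the worst-case expected number of calls; see
also Table~\ref{tab:results}.

\begin{enumerate}
\item With problems of size $O(s)$, the optimal number of calls is
\[
  \Theta\bigl(N+(N/s)^m\bigr).
\]
Hence $O(N)$ calls suffice with problems of size $O(N^{1-1/m})$, which is
$O(\sqrt N)$ for four and five objectives. These problems need only $O(\log N)$
additional binary variables. Neither the size nor the number of integer
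variables can be reduced by more than a constant factor.

\item If tasks do not communicate and have memory $O(s)$, where $s\le N$, the
optimal number of calls is
\[
  \Theta\bigl(N^m/s^{m-1}\bigr).
\]
PEA and the disjunctive methods are the two ends of this curve. A linear number
of calls without communication requires memory $\Omega(N)$.
\end{enumerate}

The upper bounds are Theorems~\ref{thm:shared} and~\ref{thm:tasks} and
Corollary~\ref{cor:linear}. Both algorithms decompose the search region with
respect to a random subset of the nondominated images and exclude the other
images by disjunctive constraints.

The lower bounds are Theorem~\ref{thm:lower}. They allow arbitrary objective
functions, constraints and auxiliary variables in the scalarization. In
particular, no scalarization of constant size can improve the exponent of PEA,
even if a problem may contain several copies of the feasible set.

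\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
Algorithm & Calls & Size of a problem & Memory\\
\midrule
Disjunctive methods~\cite{KH,SC} & $N+1$ & $O(N)$ & $O(N)$\\
PEA~\cite{PNR} & $O(N^m)$ & $O(1)$ & $O(1)$\\
\midrule
Theorem~\ref{thm:shared} & $N+O((1+N/s)^m)$ & $O(s)$ & unrestricted\\
Corollary~\ref{cor:linear} & $O(N)$ & $O(N^{1-1/m})$ & unrestricted\\
Theorem~\ref{thm:tasks} & $O(N^m/s^{m-1})$ & $O(s)$ & $O(s)$\\
\bottomrule
\end{tabular}
\caption{Guarantees for $k\ge4$ objectives, with $m=\lfloor k/2\rfloor$. The
last three rows give expected numbers of calls and are optimal by
Theorem~\ref{thm:lower}.}
\label{tab:results}
\end{table}

Section~\ref{sec:pre} fixes the notation and the model of computation.
Section~\ref{sec:gp} studies random subsets of images in general position, and
Section~\ref{sec:generic} removes this assumption. The algorithms are in
Section~\ref{sec:alg} and the lower bounds in Section~\ref{sec:lower}.

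\section{Preliminaries}\label{sec:pre}

We consider the problem of minimizing $f(x)=(f_1(x),\dots,f_k(x))$ over a
nonempty set $X$ of integer vectors. The objectives take values in
$\{0,\dots,V-1\}$ for a known $V\ge2$. None of our bounds on the number of
calls depends on $V$. Let $D=\{0,\dots,V-1\}^k$, and let $Y=f(X)\subseteq D$ be
the \emph{image set}.

We write $y\leqq z$ if $y_i\le z_i$ for all $i$, and then say that $y$
\emph{weakly dominates} $z$. We write $y<z$ if $y_i<z_i$ for all $i$. An image
is \emph{nondominated} if no other image weakly dominates it. The set of these
images is $Y_N$, and $N=|Y_N|$. Further, $[i]=\{1,\dots,i\}$,
$y_{-k}=(y_1,\dots,y_{k-1})$ and $y_{-[i]}=(y_{i+1},\dots,y_k)$. The $i$-th
unit vector is $e^i$. Throughout, $k\ge4$ is fixed, $m=\lfloor k/2\rfloor$, and
hidden constants depend only on $k$.

\subsection{The Disjunctive Epsilon-Constraint Scalarization}

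Our algorithms use one type of problem. For $h\in\{0,\dots,V\}^k$ and
$L\subseteq Y_N$, it is
\[
\begin{array}{ll}
\min & f_k(x)\\
\text{s.\,t.} & f(x)<h,\\
& f_1(x)<z_1\ \vee\ \dots\ \vee\ f_k(x)<z_k\quad\text{for all }z\in L,\\
& x\in X.
\end{array}
\tag{$\Pi(h,L)$}
\]
It has $|L|$ \emph{disjunctive constraints}. The next example shows why a few
such constraints can save many calls.

\begin{example}
Let $k=4$, and let $Y_N$ consist of the points $(j,n+1-j,0,0)$ and
$(0,0,j,n+1-j)$ for $j\in[n]$. The part of $D$ that they do not weakly dominate
is a product of two planar staircases. It takes $(n+1)^2$ zones of the form
$\{z:z<u\}$ to describe it. Now let $s$ divide $n$, and keep only the images
whose index $j$ is a multiple of $s$. They define $(n/s+1)^2$ larger zones,
each containing fewer than $2s$ nondominated images. Thus, $2s$ disjunctive
constraints reduce the number of zones by a factor of about $s^2$.
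\end{example}

\subsection{Size and Memory}\label{sec:model}

For the lower bounds, we need a notion that covers every scalarization.

\begin{definition}
A \emph{scalarization} is a set $F\subseteq D$ with a total order $\prec$ on
$F$. A \emph{call} returns the first element of $F\cap Y$ or reports that this
set is empty. A \emph{language} is an arbitrary map from bit strings to
scalarizations. A \emph{word} is $\log_2V$ bits, and the \emph{size} of a call
is the length of its string in words.
\end{definition}

Consider any problem $\min\{g(f(x),w):(f(x),w)\in P,\ x\in X\}$ with auxiliary
variables $w$, where the minima over $w$ are attained. It fits the definition:
$F$ consists of the points $y$ that some $w$ completes to an element of $P$.
These points are ordered by their best value of $g$, and ties are broken
lexicographically. The problem $\Pi(h,L)$ has size $O(1+|L|)$.

\begin{definition}
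An \emph{algorithm} uses a fixed language, and its run is a rooted tree of
calls. Every vertex has a \emph{state}, which is a bit string. The state of the
root does not depend on $Y$. The state of a vertex determines the string of its
call. The state and the answer together determine the images that the vertex
outputs and the list of the states of its children. All of this may depend on
$V$ and on a random string common to all vertices. The algorithm has
\emph{memory} $M$ if no state is longer than $M$ words.
\end{definition}

Disjoint subtrees can be processed in parallel without communication. PEA has
memory $O(1)$ in this sense. A sequential algorithm is the special case of a
path. An algorithm whose threads communicate can be simulated by a path with
unrestricted memory.

\section{Sampled Upper Bounds under General Position}\label{sec:gp}

\begin{assumption}\label{ass:gp}
Any two distinct images in $Y$ differ in every component.
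\end{assumption}

\begin{lemma}\label{lem:scal}
The problem $\Pi(h,L)$ is feasible if and only if the set
$\{y\in Y_N\setminus L:y<h\}$ is nonempty. Its optimal image is then the
element of this set with the smallest $k$-th component.
\end{lemma}

\begin{proof}
A nondominated image $y$ satisfies the disjunction for $z\in Y_N$ if and only
if $y\ne z$. If a dominated image is feasible, then so is a nondominated image
that weakly dominates it. By Assumption~\ref{ass:gp}, the latter has a strictly
smaller $k$-th component.
\end{proof}

For $i\in[k]$, the \emph{dummy image} $d^i$ has component $V$ in position $i$
and $-1$ elsewhere.

\begin{definition}
A \emph{corner} is a point $u=(y^1_1,\dots,y^k_k)$, where
$y^i\in Y_N\cup\{d^i\}$ and $y^j_i<y^i_i$ for all $i\ne j$. The set $\df(u)$
consists of those $y^i$ that are not dummy images. The \emph{zone} of $u$ is
$C(u)=\{z\in D:z<u\}$, and its \emph{weight} is $w(u)=|Y_N\cap C(u)|$. The set
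of \emph{local upper bounds} of $R\subseteq Y_N$ is
\[
  U(R)=\{u\text{ corner}:\df(u)\subseteq R,\ R\cap C(u)=\emptyset\}.
\]
\end{definition}

By Assumption~\ref{ass:gp}, $u$ determines $\df(u)$. Note that $\df(u)$ and
$C(u)$ are disjoint. We use two known facts.

\begin{proposition}[\cite{KLV}, based on \cite{BSTY}]\label{prop:lub}
Let $R\subseteq Y_N$. Every point of $D$ that is not weakly dominated by an
element of $R$ lies in $C(u)$ for some $u\in U(R)$. Moreover,
$|U(R)|=O((1+|R|)^m)$.
\end{proposition}

We will \emph{mark} images at random and let $R$ be the set of marked images.
The next lemma says that the zones of $R$ are few and mostly light. It is the
moment bound of Clarkson and Shor~\cite{CS}, under limited independence as in
Mulmuley~\cite{Mul}. We include the proof for our setting.

\begin{lemma}\label{lem:moment}
Let every image of $Y_N$ be marked with probability $p\in(0,1]$, and let the
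marks be $(9k+2)$-wise independent. Then
\[
  \Ex\sum_{u\in U(R)}\bigl(1+p\,w(u)\bigr)^{3k}=O\bigl((1+pN)^m\bigr).
\]
\end{lemma}

\begin{proof}
We first count corners. Let $t\ge1$, and choose $R'\subseteq Y_N$ by including
each image independently with probability $1/(2t)$. A corner with
$|\df(u)|=d$ and $w(u)\le t$ belongs to $U(R')$ with probability at least
$(2t)^{-d}/2$. Proposition~\ref{prop:lub} and the moments of the binomial
distribution give $\Ex|U(R')|=O((1+N/t)^m)$. Hence the number of such corners is
\begin{equation}\label{eq:count}
  O\bigl(t^d(1+N/t)^m\bigr).
\end{equation}

Next, fix a corner $u$ with $|\df(u)|=d$, and put $\mu=p\,w(u)$ and $g=8k+2$.
Conditioned on $\df(u)\subseteq R$, the marks in $C(u)$ are $g$-wise
independent. So the number $\xi$ of marked images in $C(u)$ has the same $g$-th
central moment as a binomial variable with mean $\mu$, which is
$O((1+\mu)^{g/2})$. By Markov's inequality, $\xi=0$ has conditional probability
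$O((1+\mu)^{-g/2})$. Therefore,
\[
  \Pr[u\in U(R)]=O\bigl(p^d(1+\mu)^{-4k-1}\bigr).
\]

Finally, group the corners by $d$ and by the integer $j\ge0$ with
$2^j\le1+p\,w(u)<2^{j+1}$. By~\eqref{eq:count} with $t=2^{j+1}/p$, a group has
$O(2^{jk}p^{-d}(1+pN)^m)$ members. It contributes
$O(2^{jk}\cdot2^{3kj}\cdot2^{-(4k+1)j}(1+pN)^m)=O(2^{-j}(1+pN)^m)$ to the
expectation. Summing over $j$ and $d\le k$ proves the lemma.
\end{proof}

Some zones contain more images than fit into one problem, and we subdivide
them. Fix an integer $s\ge1$. A \emph{box} is a set
$[l,h)=\{z\in\mathbb{Z}^k:l\leqq z<h\}$.

\begin{definition}\label{def:split}
Let $B=[l,h)$ be a box, and let $L\subseteq Y_N$ with $|L|>s$ be such that all
$z\in L$ satisfy $z<h$ and none satisfies $z\leqq l$. Choose the first index
$i$ that maximizes $q=|\{z\in L:z_i>l_i\}|$, and note that $q>s/k$. Let $v$ be
the $\lceil q/2\rceil$-th smallest of these $q$ values $z_i$. \emph{Splitting
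$B$ with $L$} produces the \emph{lower box} $\{z\in B:z_i<v\}$ and the
\emph{upper box} $\{z\in B:z_i\ge v\}$.
\end{definition}

\begin{lemma}\label{lem:split}
Let $T\subseteq Y_N$. If a box is split repeatedly, each time with a subset of
$T$, then the resulting partition has at most $(2k(1+|T|/s))^k$ boxes.
\end{lemma}

\begin{proof}
For $B=[l,h)$, let $\nu_i(B)=1+|\{z\in T:l_i<z_i<h_i\}|$. Suppose that $B$ is
split into $B'$ and $B''$ in component $i$. Exactly one image of $T$ has
$z_i=v$, so $\nu_i(B)=\nu_i(B')+\nu_i(B'')$. Both summands are at least
$q/2>s/(2k)$, and the values $\nu_j$ with $j\ne i$ do not change. Hence the sum
of $\prod_i\nu_i(B)$ over the boxes of the partition always equals
$\prod_i\nu_i(B_0)$, where $B_0$ is the initial box.

For every box $B$ of the partition and every $i$, either
$\nu_i(B)=\nu_i(B_0)$ or $\nu_i(B)\ge s/(2k)$. Since $\nu_i(B_0)\le|T|+1$, in
both cases $\nu_i(B_0)/\nu_i(B)\le2k(1+|T|/s)$. The bound follows.
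\end{proof}

\section{The Generic Case}\label{sec:generic}

A linear change of the objectives enforces Assumption~\ref{ass:gp}. For
$y\in D$, let
\[
  \gamma(y)=\sum_{j=1}^kV^{j-1}y_j
  \qquad\text{and}\qquad
  \Phi(y)_i=V^ky_i+\gamma(y)\quad\text{for }i\in[k].
\]

\begin{proposition}\label{prop:generic}
Let $y,z\in D$. If $y\ne z$, then $\Phi(y)$ and $\Phi(z)$ differ in every
component. Moreover, $y\leqq z$ if and only if $\Phi(y)\leqq\Phi(z)$.
\end{proposition}

\begin{proof}
The map $\gamma$ is injective and monotone, with values in
$\{0,\dots,V^k-1\}$. The first claim holds because
$\Phi(y)_i\bmod V^k=\gamma(y)$. The map $\Phi$ is monotone, and so is its
inverse, since $y_i=\lfloor\Phi(y)_i/V^k\rfloor$.
\end{proof}

Thus, $\Phi\circ f$ satisfies Assumption~\ref{ass:gp} and has the nondominated
set $\Phi(Y_N)$. Its values need $k+1$ words instead of one, and a
scalarization for $\Phi\circ f$ is also a scalarization for $f$. We may
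therefore use Assumption~\ref{ass:gp} throughout Section~\ref{sec:alg}, and the
results of that section hold for all instances.

\section{Algorithms}\label{sec:alg}

\subsection{Shared Information}

Algorithm~\ref{alg:shared} keeps the set $K$ of known images and marks each new
image with probability $1/s$. It visits the local upper bounds of the marked
images one after another. If a zone contains too many known images, it is
subdivided. If a marked image is found in the zone, the visit is abandoned.

\begin{algorithm}[t]
\caption{Enumeration with shared information}\label{alg:shared}
\KwIn{Objective function $f$, feasible set $X$, integer $s\ge1$.}
\KwOut{Nondominated set $Y_N$.}
$K\gets\emptyset$, $R\gets\emptyset$\;
\While{$U(R)$ contains a corner $u$ that has not been visited}{
  $\mathcal{B}\gets\{[0,u)\}$\tcp*{visit $u$}
  \While{$\mathcal{B}\ne\emptyset$ and $u\in U(R)$}{
    choose $B=[l,h)\in\mathcal{B}$ and set $L\gets\{z\in K:z<h\}$\;
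    \uIf{$z\leqq l$ for some $z\in L$}{remove $B$ from $\mathcal{B}$\;}
    \uElseIf{$|L|>s$}{split $B$ with $L$ and replace it by the two parts\;}
    \uElseIf{$\Pi(h,L)$ is infeasible}{remove $B$ from $\mathcal{B}$\;}
    \Else{
      add the optimal image $y$ of $\Pi(h,L)$ to $K$\;
      with probability $1/s$, mark $y$ and add it to $R$\;
    }
  }
}
\Return $K$\;
\end{algorithm}

\begin{theorem}\label{thm:shared}
Algorithm~\ref{alg:shared} always returns $Y_N$. Each problem that it solves
has at most $s$ disjunctive constraints. Exactly $N$ of these problems are
feasible, and the expected number of infeasible ones is $O((1+N/s)^m)$.
\end{theorem}

\begin{proof}
\emph{Correctness.} The set $L$ contains all known images below $h$. By
Lemma~\ref{lem:scal}, every feasible problem therefore yields a new
nondominated image. There are finitely many corners and every split shrinks a
box, so the algorithm terminates.

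A box is only removed when all nondominated images in it are known. In the
infeasible case, this is Lemma~\ref{lem:scal}. If instead $z\leqq l$ for some
$z\in K$, then no nondominated image other than $z$ can lie in the box.

Call a visit \emph{complete} if it ends with $\mathcal{B}=\emptyset$, and
\emph{interrupted} otherwise. After a complete visit of $u$, no new image is
ever found in $C(u)$, so $u$ stays in $U(R)$. After an interrupted visit,
$C(u)$ contains a marked image, so $u$ never returns to $U(R)$. Hence, at
termination, $U(R)$ is exactly the set of corners with a complete visit. By
Proposition~\ref{prop:lub}, every image in $Y_N\setminus R$ lies in one of
their zones. Thus, $K=Y_N$, and there are exactly $N$ feasible problems.

\emph{Cost of one visit.} Put $p=1/s$ and $\rho=1+pN$. We may imagine that all
images are marked independently in advance, and that the algorithm sees a mark
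when it finds the image. The final set $R$ then consists of all marked images.
For a corner $u$, let $t(u)$ be the number of images of $C(u)$ that are found
before the first marked image of $C(u)$ is found. If there is no such marked
image, let $t(u)=w(u)$.

During a visit of $u$, all splits use subsets of these $t(u)$ images. Each
infeasible problem removes one box of the resulting partition. By
Lemma~\ref{lem:split}, the visit has $O((1+p\,t(u))^k)$ infeasible problems.

\emph{Complete visits.} Here $u$ belongs to the final set $U(R)$, and
$t(u)=w(u)$. By Lemma~\ref{lem:moment}, the expected total is $O(\rho^m)$.

\emph{Interrupted visits.} Which corners are interrupted depends on the order
of discovery, so Lemma~\ref{lem:moment} does not apply. Fix a corner $u$ and
condition on the event that all images of $\df(u)$ are marked, which is
necessary for $u$ to be visited. Whenever an image of $C(u)$ is found, its mark
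is independent of this event and of the run so far. Hence $t(u)\ge j$ has
conditional probability at most $(1-p)^j$ for every integer $j\ge0$. So
$p\,t(u)$ is stochastically dominated by an exponential variable with mean $1$,
and the conditional expectation of $\exp(p\,t(u)/2)$ is at most $2$. There are
at most $\binom kdN^d$ corners with $|\df(u)|=d$. Consequently,
\begin{equation}\label{eq:visited}
  \Ex\sum_{u\text{ visited}}\exp\bigl(p\,t(u)/2\bigr)
  \le2\sum_{d=0}^k\binom kd(pN)^d=2\rho^k.
\end{equation}
For $x\ge0$, distinguishing whether or not $(1+x)^k\le\rho$ gives
\[
  (1+x)^k\le\rho+\rho^{-k}(1+x)^{k+k^2}\le\rho+O\bigl(\rho^{-k}\exp(x/2)\bigr).
\]
Every interrupted visit ends with a newly marked image, so the expected number
of such visits is at most $pN\le\rho$. Together with~\eqref{eq:visited}, their
expected total is $O(\rho^2)$. This is $O(\rho^m)$ because $m\ge2$.
\end{proof}

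\subsection{Independent Tasks}

The second algorithm runs PEA on the marked images. We first recall PEA for a
set $Z\subseteq Y_N$. For a tuple $\Y=(\Y^1,\dots,\Y^{k-1})$ of images or dummy
images, let $\e(\Y)=(\Y^1_1,\dots,\Y^{k-1}_{k-1})$. Let $y^*=y^*(\Y)$ be the
element of $\{z\in Z:z_{-k}<\e(\Y)\}$ with the smallest $k$-th component, or
$d^k$ if this set is empty.

Suppose that $y^*\ne d^k$ and that $\ell\in[k-1]$ satisfies
$y^*_\ell>\Y^i_\ell$ for all $i\in[k-1]\setminus\{\ell\}$. Then replacing
$\Y^\ell$ by $y^*$ gives a \emph{scion} of $\Y$. Starting from
$(d^1,\dots,d^{k-1})$ and taking scions repeatedly produces the \emph{PEA tree}
of $Z$.

\begin{proposition}[{Prinz, Nemesch and Ruzika~\cite[Section~3]{PNR}}]
\label{prop:pea}
The PEA tree of $Z$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every vertex $\Y$ satisfies $y^*(\Y)_k>\Y^i_k$ for all $i\in[k-1]$.
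\item The map $\Y\mapsto u(\Y)=(\e(\Y),y^*(\Y)_k)$ is an injection from the
vertices into $U(Z)$.
\item For every $z\in Z$, exactly one vertex $\Y$ satisfies $y^*(\Y)=z$ and
\begin{equation}\label{eq:rule}
  \Y^i_{-[i]}<z_{-[i]}\quad\text{for all }i\in[k-1].
\end{equation}
\end{enumerate}
\end{proposition}

Let $1\le s\le N$, and note that $N\le V$ under Assumption~\ref{ass:gp}. All
tasks must agree on the marks. To this end, the root takes a field with $Q$
elements, where $2V\le Q\le4V$, and identifies it with $\{0,\dots,Q-1\}$. It
draws a uniformly random polynomial $H$ of degree less than $9k+2$. An image
$y$ is marked if $H(y_k)<\lfloor Q/s\rfloor$. The marks are $(9k+2)$-wise
independent, each with a probability $p\in[1/(2s),1/s]$. The polynomial takes
$O(1)$ words and is handed down the tree.

From now on, $y^*(\Y)$ and $u(\Y)$ refer to the set $Z=R$ of marked images. The
following lemma implements one task.

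\begin{lemma}\label{lem:scan}
Let $\Y$ be a vertex of the PEA tree of $R$. One can compute $y^*=y^*(\Y)$ and
list, once each, all $z\in Y_N$ with $z_{-k}<\e(\Y)$ and $z_k\le y^*_k$. This
takes memory $O(s)$ and $O(s(1+w(u(\Y))/s)^{3k})$ calls, each with at most $s$
disjunctive constraints.
\end{lemma}

\begin{proof}
For a box $B=[l,h)$, let $L(B)$ consist of the $s+1$ images of
$\{z\in Y_N:z<h\}$ with the smallest $k$-th components, or of all of them if
there are at most $s$. By Lemma~\ref{lem:scal}, $L(B)$ can be computed with at
most $s+1$ calls of the required kind. Put $\theta(B)=\infty$ if $|L(B)|\le s$
or if $z\leqq l$ for some $z\in L(B)$. Otherwise, let $\theta(B)$ be the
largest $k$-th component in $L(B)$. In all cases,
\begin{equation}\label{eq:visible}
  \text{every }z\in Y_N\cap B\text{ with }z_k\le\theta(B)
  \text{ belongs to }L(B).
\end{equation}

For an integer $\tau$, define a binary tree $\mathcal{T}_\tau$ of boxes. Its
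root is $[0,(\e(\Y),V))$, and a box $B$ is split with $L(B)$ whenever
$\theta(B)\le\tau$. A \emph{pass} goes through the leaves of
$\mathcal{T}_\tau$ and computes two things. The first is the minimum
$\tau^+>\tau$ of $\theta$ over the leaves. The second is the marked image $y$
with the smallest $k$-th component in the sets $L(B)\cap B$ of the leaves,
where $y=d^k$ if there is none.

We start with $\tau=-1$. If $y_k\le\tau^+$, then $y=y^*$
by~\eqref{eq:visible}. In this case, one more pass lists the required images,
each from the leaf that contains it. If $y_k>\tau^+$, then $y^*_k>\tau^+$,
again by~\eqref{eq:visible}, and we repeat with $\tau=\tau^+$.

We always have $\tau<y^*_k$, so all splits use images in $C(u(\Y))$. By
Lemma~\ref{lem:split}, every tree considered has at most
$\Lambda=(2k(1+w(u(\Y))/s))^k$ leaves. Each repetition increases the number of
leaves, so there are at most $\Lambda+1$ passes.

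It remains to perform a pass without storing the tree. We store a target point,
initially $0$, and descend from the root to the leaf that contains it,
recomputing each split. On the way, we remember the last split at which we
entered the lower box. The point $l$ of the upper box $[l,h)$ of that split is
the next target. If there is no such split, the pass is over. This visits every
leaf once, with at most $\Lambda(s+1)$ calls per leaf. In total, we use
$O(s\Lambda^3)$ calls. We only ever store one set $L(B)$ and $O(1)$ further
words.
\end{proof}

\begin{algorithm}[t]
\caption{The task for a tuple $\Y$; the root task has
$\Y=(d^1,\dots,d^{k-1})$}\label{alg:tasks}
compute $y^*(\Y)$ and list images as in Lemma~\ref{lem:scan}\;
output each listed image $z$ that satisfies~\eqref{eq:rule}\;
start an independent task for each scion of $\Y$\;
\end{algorithm}

\begin{theorem}\label{thm:tasks}
Let $1\le s\le N$. Algorithm~\ref{alg:tasks} outputs every nondominated image
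exactly once. It has memory $O(s)$, and its expected number of calls is
$O(N^m/s^{m-1})$.
\end{theorem}

\begin{proof}
The tasks are the vertices of the PEA tree of $R$. Let $z\in Y_N$, and call a
tuple $\Y$ \emph{early} if $\max_i\Y^i_k<z_k$. Every tuple
satisfying~\eqref{eq:rule} is early. By Proposition~\ref{prop:pea}(i), the
maximum $\max_i\Y^i_k$ increases along each path of a PEA tree, and for a scion
it equals the $k$-th component of the image just inserted. Hence the early
vertices are generated only from images whose $k$-th component is smaller than
$z_k$. So the PEA trees of $R$ and of $R\cup\{z\}$ have the same early vertices.

The task for such a vertex lists $z$ if and only if $z$ is its image $y^*$ with
respect to $R\cup\{z\}$. By Proposition~\ref{prop:pea}(iii) for
$Z=R\cup\{z\}$, exactly one task outputs $z$.

By Lemma~\ref{lem:scan}, Proposition~\ref{prop:pea}(ii) and
Lemma~\ref{lem:moment}, the expected number of calls is
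\[
  O\Bigl(s\cdot\Ex\sum_{u\in U(R)}(1+p\,w(u))^{3k}\Bigr)
  =O\bigl(s(1+N/s)^m\bigr)=O\bigl(N^m/s^{m-1}\bigr).\qedhere
\]
\end{proof}

\subsection{Improvements}

The usual model of a disjunctive constraint has $k$ binary variables. With the
technique of Vielma and Nemhauser~\cite{VN}, all disjunctions together need
only logarithmically many.

\begin{lemma}\label{lem:milp}
Suppose that $z<h$ for all $z\in L$, and let $t=|L|$. The additional
constraints of $\Pi(h,L)$ have a linear formulation in $f(x)$ with
$k\lceil\log_2(t+1)\rceil$ binary variables and $O(t+1)$ continuous variables,
constraints and nonzero coefficients.
\end{lemma}

\begin{proof}
Let $b=\lceil\log_2(t+1)\rceil$, and fix $i\in[k]$. Let $v_1<\dots<v_t$ be the
$i$-th components of the images in $L$, and let $v_j=h_i$ for $t<j\le2^b$.

Take a complete binary tree of depth $b$, with one nonnegative variable per
vertex. The root has value $1$, and every inner vertex equals the sum of its
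children. For each depth $\ell\in[b]$, the right children at depth $\ell$ sum
to a binary variable. By induction on the depth, exactly one vertex per depth
has value $1$, and all others have value $0$. Any leaf can be selected in this
way.

Let $\lambda_1,\dots,\lambda_{2^b}$ be the leaf variables. Add the constraint
$f_i(x)\le\sum_j(v_j-1)\lambda_j$ and the prefix sums
$\pi^i_j=\pi^i_{j-1}+\lambda_j$, where $\pi^i_0=0$. Then $f_i(x)<h_i$, and
$\pi^i_j=1$ implies $f_i(x)<v_j$. Conversely, if $f_i(x)<h_i$, selecting the
first leaf with $f_i(x)<v_j$ gives $\pi^i_j=1$ whenever $f_i(x)<v_j$. So the
disjunction for $z\in L$ becomes $\sum_i\pi^i_{j(i,z)}\ge1$, where $j(i,z)$ is
the rank of $z_i$. Each tree has $O(t+1)$ vertices, and each continuous
variable occurs in $O(1)$ constraints.
\end{proof}

\begin{corollary}\label{cor:linear}
The nondominated set can be computed with an expected number of $O(N)$ calls.
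Each call adds $O(\log N)$ binary variables and $O(N^{1-1/m})$ continuous
variables, linear constraints and nonzero coefficients to the original problem.
If $N$ is not known in advance, the last bound holds in expectation for the
largest call.
\end{corollary}

\begin{proof}
If $N$ is known, apply Theorem~\ref{thm:shared} with
$s=\lceil N^{1-1/m}\rceil$ and Lemma~\ref{lem:milp}.

Otherwise, for $j=0,1,2,\dots$, run Algorithm~\ref{alg:shared} afresh with
$s=\lceil2^{j(1-1/m)}\rceil$ and abort it after $c\,2^j$ calls. Stop when a run
finishes. If $2^j\ge N$, the expected number of calls of a full run is
$O(2^j)$. For a suitable constant $c$, such a run is therefore aborted with
probability at most $1/4$. Hence the last index $J$ satisfies $\Ex\,2^J=O(N)$.
This bounds the number of calls, and Jensen's inequality bounds the largest
value of $s$. The number of binary variables is always $O(\log N)$, since
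$|L|\le N$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We now work in the model of Section~\ref{sec:model}, without
Assumption~\ref{ass:gp}. We also allow subproblems that contain $r$
\emph{copies} of the feasible set. Such a subproblem is a totally ordered set
$F\subseteq D^r$, and a call returns the first element of $F\cap Y^r$ if there
is one. A scalarization is the case $r=1$.

\begin{theorem}\label{thm:lower}
Let $n\ge1$, $N=mn$ and $V\ge(2N)^6$, and let $s$, $M$ and $r$ be positive
integers. Consider a randomized algorithm that outputs the nondominated set
with probability at least $2/3$ for every $Y\subseteq D$ with at most $N+1$
nondominated images. Then there is an instance with $N$ nondominated images on
which its expected number of calls is
\begin{enumerate}[label=(\roman*)]
\item $\Omega(N+(N/s)^m)$, if it uses scalarizations of size at most $s$;
\item $\Omega(N^m/M^{m-1})$, if it uses scalarizations and has memory $M$;
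\item $\Omega(N^m/2^b)$, if it uses scalarizations that are mixed-integer
linear problems in $f(x)$ and auxiliary variables, of any size, with at most
$b$ auxiliary integer variables;
\item $\Omega((N/(rs))^m)$, if it uses subproblems of size at most $s$ with
$r\le s$ copies.
\end{enumerate}
\end{theorem}

For $O(N)$ calls, (i) requires $s=\Omega(N^{1-1/m})$, (ii) requires
$M=\Omega(N)$, and (iii) requires $b\ge(m-1)\log_2N-O(1)$. Thus,
Theorems~\ref{thm:shared} and~\ref{thm:tasks} and Corollary~\ref{cor:linear}
are optimal.

The idea of the proof is as follows. We construct $m$ staircases with random
heights, which leave $n^m$ places where a further image could hide. To check
such a place, a call has to reproduce $m$ of the random heights exactly. A
short description can reproduce only few heights.

\subsection{Random Staircases}

Let $W=\lfloor\sqrt V\rfloor$ and $I=[m]\times[n]$. For
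$a\in\{0,\dots,W-1\}^I$ and $(i,j)\in I$, define
\[
  g_{i,j}=(n+1-j)^2W+a_{i,j}
  \qquad\text{and}\qquad
  p^{i,j}=j\,e^{2i-1}+g_{i,j}\,e^{2i}.
\]
The point $p^{i,j}$ depends on $a$ only through $a_{i,j}$. We write
$p^{i,j}(v)$ for the point obtained with the integer $v$ in place of $a_{i,j}$.
Let
\[
  Y(a)=\{z\in D:p^\iota\leqq z\text{ for some }\iota\in I\}.
\]
We take $X=Y(a)$ and $f=\mathrm{id}$, so that constraints on decision variables
give no additional power. We have $W\le g_{i,j}<(n^2+1)W\le V$, and $g_{i,j}$
is strictly decreasing in $j$. Hence the $N$ points $p^\iota$ are the
nondominated images of $Y(a)$.

For $J=(j_1,\dots,j_m)\in[n]^m$, let
\[
  c^J=\sum_{i=1}^m\bigl(p^{i,j_i}-e^{2i}\bigr)\in D.
\]
If $p^{i,j}\leqq c^J$, then $j\le j_i$ and $g_{i,j}<g_{i,j_i}$, which is
impossible. Thus, $c^J\notin Y(a)$. The instance $Y(a)\cup\{c^J\}$ has at most
$N+1$ nondominated images, and $c^J$ is one of them.

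\begin{definition}
A \emph{test} is a set $G\subseteq D^r$. It is \emph{empty for $a$} if
$G\cap Y(a)^r=\emptyset$. Such a test \emph{detects} $J\in[n]^m$ if
$G\cap(Y(a)\cup\{c^J\})^r\ne\emptyset$.
\end{definition}

\begin{lemma}\label{lem:encode}
Fix any rule that decodes bit strings into tests, and choose $a$ uniformly at
random. With probability at least $5/6$, the following holds for all integers
$\ell\ge1$: every test that has an encoding of at most $\ell$ words and is
empty for $a$ detects at most $(12r\ell)^m$ tuples $J$.
\end{lemma}

\begin{proof}
Let $G$ be empty for $a$. Let $Y_\iota(a)\supseteq Y(a)$ be defined like
$Y(a)$, but with $a_\iota$ decreased by one. Call $\iota\in I$ \emph{critical}
if $G\cap Y_\iota(a)^r\ne\emptyset$. We have $c^J\in Y_{(i,j_i)}(a)$ for every
$i\in[m]$. So if $G$ detects $J$, all $m$ indices $(i,j_i)$ are critical. It
therefore suffices to show that there are fewer than $2rq$ critical indices,
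where $q=6\ell$.

Suppose that there are at least $2rq$. For each critical $\iota$, fix a tuple
in $G\cap Y_\iota(a)^r$. Assign to each of its $r$ entries an index whose point
in $Y_\iota(a)$ weakly dominates that entry. At least one assigned index is
$\iota$, because $G$ is empty for $a$. Draw an arc from $\iota$ to each other
assigned index that is critical. All out-degrees are at most $r-1$, so every
subgraph has a vertex with at most $2r-2$ neighbors. The graph can thus be
colored with $2r-1$ colors. Hence there is a set $T$ of $q$ critical indices
with no arc between any two of them.

We claim that $G$, $T$ and $(a_\kappa)_{\kappa\notin T}$ determine $a$. For
$\iota\in T$, consider the integers $v$ for which $G$ contains a tuple each of
whose entries is weakly dominated by $p^\iota(v)$ or by some $p^\kappa$ with
$\kappa\notin T$. By the choice of $T$, the integer $a_\iota-1$ has this
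property. No $v\ge a_\iota$ has it, since the tuple would lie in $Y(a)^r$. So
$a_\iota-1$ is the largest such integer, which proves the claim.

For fixed $G$ and $T$, this situation therefore arises with probability at most
$W^{-q}$. There are fewer than $2V^\ell$ encodings and at most $N^q$ sets $T$.
From $N\le V^{1/6}/2$ and $W\ge V^{1/2}/2$ we get $N/W\le V^{-1/3}$. The total
probability of failure is at most
\[
  \sum_{\ell\ge1}2V^\ell(N/W)^{6\ell}\le\sum_{\ell\ge1}2V^{-\ell}
  =\frac{2}{V-1}<\frac16.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Run the algorithm on $Y(a)$ for a uniformly random $a$, and let $t$ be its
number of calls. We may assume that $t$ is almost surely finite. With a call
$(F,\prec)$ we associate the test consisting of all elements of $F$ that
precede the answer, or all of $F$ if the call is infeasible. This test is empty
for $a$. Adding $c^J$ to the instance changes the answer only if the test
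detects $J$. Let $\Delta$ be the number of tuples $J$ detected by at least one
call of the run.

Fix $a$ and $J$, and use the same random string on $Y(a)$ and on
$Y(a)\cup\{c^J\}$. With probability at least $1/3$, both outputs are correct
and hence different. In that case, some call of the first run detects $J$.
Therefore, $\Ex\,\Delta\ge n^m/3$.

For each value of the random string, we apply Lemma~\ref{lem:encode} to the
encodings described below. Its exceptional event contributes at most $n^m/6$ to
$\Ex\,\Delta$. Consequently, if $\Delta\le At$ holds outside this event for
some number $A$, then $\Ex\,t\ge n^m/(6A)$, and some fixed $a$ attains this
bound. It remains to find $A$ in each case.

\emph{Parts (i) and (iv).} The test of a call is determined by the string of
the call and by its answer. So it has an encoding of $O(s+r)=O(s)$ words, and
$\Delta=O((rs)^mt)$. This proves (iv) and the second term of (i).

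For $r=1$, the union of the tests of all calls is again a test that is empty
for $a$. The sequence of all answers in depth-first order determines the run,
so this union has an encoding of $O(t)$ words. Hence
\begin{equation}\label{eq:whole}
  \Delta=O(t^m).
\end{equation}
Since also $\Delta\le n^m$, we get $\Delta=O(n^{m-1}t)$. This proves the first
term of (i).

\emph{Part (ii).} We show that $\Delta=O(M^{m-1}t)$. This follows
from~\eqref{eq:whole} if $t\le M$, and it is trivial if $t>n^m$. Otherwise, cut
a depth-first tour of the tree of calls into $O(t/M)$ segments of at most $M$
steps. Each segment visits a connected subtree with at most $M+1$ vertices.

Encode such a subtree by the state of its top vertex, the answers at all its
vertices and, for each vertex other than the top, its parent and its position
in the parent's list of children. Since $t\le n^m\le V^m$, this takes $O(M)$
words. The encoding determines all states in the subtree, and hence the union
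of its tests. Each subtree therefore detects $O(M^m)$ tuples, which gives the
claim.

\emph{Part (iii).} We show that one call detects at most $2^{b+k}$ tuples. Let
$G$ be its test. For each detected $J$ we have $c^J\in G$, and we fix optimal
auxiliary variables $w^J$ for $c^J$. If there are more than $2^{b+k}$ detected
tuples, then for two of them, $J\ne J'$, the vectors $(c^J,w^J)$ and
$(c^{J'},w^{J'})$ have the same parity in all integer components. Their
midpoint $(\bar y,\bar w)$ satisfies the linear and the integrality
constraints. The objective is linear, and the vectors that are
lexicographically smaller than a given vector form a convex set. Hence
$\bar y\in G$.

Choose $i$ with $j_i\ne j_i'$. Then $j=\bar y_{2i-1}=(j_i+j_i')/2$ is an
integer, and
\[
  \bar y_{2i}\ge\frac{(n+1-j_i)^2+(n+1-j_i')^2}{2}\,W-1
  \ge\bigl((n+1-j)^2+1\bigr)W-1\ge g_{i,j}.
\]
So $p^{i,j}\leqq\bar y$, that is, $\bar y\in Y(a)$. This contradicts the fact
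that $G$ is empty for $a$.
\end{proof}

\subsection{Beyond the Black Box}

Theorem~\ref{thm:lower} treats the feasible set as a black box. The exponent
$m$ is also a barrier for the running time of algorithms that read the whole
instance, under the Strong Exponential Time Hypothesis (SETH)~\cite{IP}. SETH
implies that for no $\eta>0$ can the satisfiability of a CNF formula $\varphi$
with $v$ variables be decided in time
$2^{(1-\eta)v}\operatorname{poly}(|\varphi|)$.

\begin{proposition}\label{prop:seth}
There is a class of $k$-objective integer problems whose lexicographic
epsilon-constraint scalarizations can be solved in polynomial time and which
has the following property. Unless SETH fails, there is no $\eta>0$ for which
$Y_N$ can be computed in time $N^{m-\eta}$ times a polynomial in the input
length.
\end{proposition}

\begin{proof}
An instance is a CNF formula $\varphi$ with $m\ell$ variables, where
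$\ell\ge1$. Let $n=2^\ell$ and $f=\mathrm{id}$. A point $y\in\{0,\dots,n\}^k$
is feasible in two cases:
\begin{itemize}
\item $y_{2i-1}+y_{2i}\ge n$ for some $i\in[m]$;
\item $y_{2i-1}+y_{2i}=n-1$ for all $i\in[m]$, and the $m\ell$ binary digits of
$y_1,y_3,\dots,y_{2m-1}$ satisfy $\varphi$.
\end{itemize}
Feasibility can be tested in polynomial time and is preserved when components
increase. So $k$ binary searches minimize the objectives lexicographically
subject to any upper bounds.

The nondominated images are the $m(n+1)$ points $j\,e^{2i-1}+(n-j)e^{2i}$, with
$i\in[m]$ and $0\le j\le n$, and one further point for each satisfying
assignment. Run a hypothetical algorithm for the time that it would need if
$N=m(n+1)$. The formula is unsatisfiable if and only if the algorithm halts
within this time with exactly $m(n+1)$ images. This decides satisfiability in
time $2^{(1-\eta/m)m\ell}\operatorname{poly}(|\varphi|)$.
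\end{proof}

PEA solves this class in time $N^m$ times a polynomial in the input length, so
its exponent is optimal here as well.

\section{Conclusions}

For every fixed number of objectives, we determined how the number of
scalarization problems depends on their size, and on the memory of tasks that
do not communicate. A linear number of problems of sublinear size always
suffices. With problems of constant size, no scalarization improves the
exponent of PEA. Independence of the tasks costs only a constant factor in that
case, but it costs a factor of order $s$ for problems of size
$s\le N^{1-1/m}$.

Our bounds count calls and measure their size. They do not predict the time
that a solver spends on a call, and their constants grow quickly with $k$. We
have not run experiments, so the best value of $s$ in practice is open. It is
also open whether deterministic algorithms attain the same bounds, and whether
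the bound for subproblems with several copies of the feasible set is tight.

\begin{thebibliography}{99}

\bibitem{Bektas} T.~Bekta\c{s}. Disjunctive programming for multiobjective
discrete optimisation. \emph{INFORMS J. Comput.} 30(4):625--633, 2018.

\bibitem{BSTY} J.-D.~Boissonnat, M.~Sharir, B.~Tagansky and M.~Yvinec. Voronoi
diagrams in higher dimensions under certain polyhedral distance functions.
\emph{Discrete Comput. Geom.} 19(4):485--519, 1998.

\bibitem{BCS16} N.~Boland, H.~Charkhgard and M.~Savelsbergh. The L-shape search
method for triobjective integer programming. \emph{Math. Program. Comput.}
8:217--251, 2016.

\bibitem{BCS17} N.~Boland, H.~Charkhgard and M.~Savelsbergh. A new method for
optimizing a linear function over the efficient set of a multiobjective integer
program. \emph{European J. Oper. Res.} 260(3):904--919, 2017.

\bibitem{BC} A.~Borodin and S.~Cook. A time-space tradeoff for sorting on a
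general sequential model of computation. \emph{SIAM J. Comput.}
11(2):287--297, 1982.

\bibitem{CF} B.~Chazelle and J.~Friedman. A deterministic view of random
sampling and its use in geometry. \emph{Combinatorica} 10(3):229--249, 1990.

\bibitem{CS} K.~L.~Clarkson and P.~W.~Shor. Applications of random sampling in
computational geometry, II. \emph{Discrete Comput. Geom.} 4:387--421, 1989.

\bibitem{DFK} K.~D\"achert, T.~Fleuren and K.~Klamroth. A simple, efficient and
versatile objective space algorithm for multiobjective integer programming.
\emph{Math. Methods Oper. Res.} 100(1):351--384, 2024.

\bibitem{DK} K.~D\"achert and K.~Klamroth. A linear bound on the number of
scalarizations needed to solve discrete tricriteria optimization problems.
\emph{J. Global Optim.} 61(4):643--676, 2015.

\bibitem{GMT} G.~Gokaj, L.~Marianczuk and C.~Truschel. Output-sensitive
algorithms for Pareto sum. arXiv:2612.04317, 2026.

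\bibitem{IP} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT.
\emph{J. Comput. System Sci.} 62(2):367--375, 2001.

\bibitem{KRSV} H.~Kaplan, N.~Rubin, M.~Sharir and E.~Verbin. Efficient colored
orthogonal range counting. \emph{SIAM J. Comput.} 38(3):982--1011, 2008.

\bibitem{KLV} K.~Klamroth, R.~Lacour and D.~Vanderpooten. On the representation
of the search region in multi-objective optimization. \emph{European J. Oper.
Res.} 245(3):767--778, 2015.

\bibitem{KH} D.~Klein and E.~Hannan. An algorithm for the multiple objective
integer linear programming problem. \emph{European J. Oper. Res.}
9(4):378--385, 1982.

\bibitem{LTZ} M.~Laumanns, L.~Thiele and E.~Zitzler. An efficient, adaptive
parameter variation scheme for metaheuristics based on the epsilon-constraint
method. \emph{European J. Oper. Res.} 169(3):932--942, 2006.

\bibitem{LVZ} M.~Lubin, J.~P.~Vielma and I.~Zadik. Mixed-integer convex
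representability. \emph{Math. Oper. Res.} 47(1):720--749, 2022.

\bibitem{Mat} J.~Matou\v{s}ek. Reporting points in halfspaces. \emph{Comput.
Geom.} 2(3):169--186, 1992.

\bibitem{Mul} K.~Mulmuley. Randomized geometric algorithms and pseudorandom
generators. \emph{Algorithmica} 16:450--463, 1996.

\bibitem{PNR} K.~Prinz, L.~Nemesch and S.~Ruzika. A high-performance parallel
algorithm for multi-objective integer optimization. arXiv:2602.11872, 2026.

\bibitem{SC} J.~Sylva and A.~Crema. A method for finding the set of
non-dominated vectors for multiple objective integer linear programs.
\emph{European J. Oper. Res.} 158(1):46--55, 2004.

\bibitem{TV} S.~Tamby and D.~Vanderpooten. Enumeration of the nondominated set
of multiobjective discrete optimization problems. \emph{INFORMS J. Comput.}
33(1):72--85, 2021.

\bibitem{VN} J.~P.~Vielma and G.~L.~Nemhauser. Modeling disjunctive constraints
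with a logarithmic number of binary variables and constraints. \emph{Math.
Program.} 128:49--72, 2011.

\bibitem{Yao} A.~C.-C.~Yao. Coherent functions and program checkers. In
\emph{Proc. 22nd ACM Symposium on Theory of Computing}, 84--94, 1990.

\end{thebibliography}
\end{document}
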